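\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cyc}{\mathcal{C}}
\newcommand{\Forms}{\mathcal{F}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spann}{\operatorname{span}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Generic global rigidity in normed spaces]{Generic global rigidity in non-Euclidean normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bar-joint framework in a normed space is globally rigid if its edge lengths determine it up to isometry. The graphs with an open set of globally rigid placements in a non-Euclidean analytic normed plane are known. Whether almost all their placements are globally rigid was known only for $\ell_q$-planes with $q$ even. We prove this for every such plane, and we extend the characterisation to all dimensions $d$. For almost every norm defined by a form of even degree $k\geq 16d^3$, and for $\ell_q^d$ with $q$ irrational, almost all placements of a graph are globally rigid if and only if the graph is 2-connected and contains $d$ edge-disjoint spanning trees after the deletion of any edge. We also prove the Kitson--Power conjecture on rigidity in $\ell_q^d$, for each $d$, with at most finitely many exceptional exponents, all of them integers.
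\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The distances between a few pairs of points can be enough to locate all of the points. In three-dimensional Euclidean space no combinatorial description of the sets of pairs that suffice is known. We will see that for most other norms there is a simple description, valid in every dimension.

A \emph{framework} $(G,p)$ in a normed space $X$ consists of a finite simple graph $G=(V,E)$ and a placement $p:V\to X$. It is \emph{globally rigid} if each placement giving the same edge lengths is the image of $p$ under an isometry. In Euclidean space this property is generic: for a given graph it holds for almost all placements or for almost none \cite{C2005,GHT}. The graphs for which it holds in the Euclidean plane were determined by Jackson and Jord\'an \cite{JJ}, building on \cite{C2005,hendrickson}.

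Dewar and Nixon \cite{DN} began the study of global rigidity in \emph{analytic} normed spaces, those whose norm is real analytic away from the origin. They showed that several families of graphs, including the 3-lateration graphs on at least five vertices, have an open set of globally rigid placements in every non-Euclidean analytic plane. They also conjectured that a completely regular framework in such a plane is globally rigid exactly when it is 2-connected and redundantly rigid. Dewar, Hewetson and Nixon \cite{DHN} proved that these two conditions characterise the graphs having \emph{some} open set of globally rigid placements. This leaves open what happens at a typical placement. Sugiyama and Tanigawa \cite{ST} used secant varieties to prove genericity in $\ell_q^2$ for even $q$, and Dewar \cite{Dpoly} treated $\ell_\infty^2$, where even rigidity fails to be generic.

Less is known in dimension $d\geq 3$. There are necessary conditions \cite{DHN,Dpoly} and sufficient conditions \cite{Dpoly,ST}, but we know of no norm for which global rigidity has been characterised combinatorially. Call a graph \emph{$d$-tree-connected} if it has $d$ edge-disjoint spanning trees, and \emph{redundantly} $d$-tree-connected if this survives the deletion of any edge. Kitson and Power \cite{KP} proved that 2-tree-connectivity characterises rigidity in $\ell_q^2$ for $q\neq2$. The conjecture that $d$-tree-connectivity does so in $\ell_q^d$ has been verified for special families of graphs (see \cite{DKN,ST}).

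Our results concern the following two statements about a graph $G$ and a $d$-dimensional normed space.
\begin{enumerate}
\item[(R)] If $G$ is $d$-tree-connected then almost every framework $(G,p)$ is infinitesimally rigid. Otherwise none is.
\item[(G)] If $G$ is 2-connected and redundantly $d$-tree-connected then almost every framework $(G,p)$ is globally rigid. Otherwise almost none is.
\end{enumerate}
We prove both statements, for all graphs, in every non-Euclidean analytic normed plane (Theorem \ref{t:plane}). Thus global rigidity is generic in all these planes, and the conjecture of \cite{DN} holds for almost all placements. We then prove both statements, for all graphs and in every dimension $d\geq2$, for almost every norm defined by a form of even degree $k\geq16d^3$, and for almost every perturbation of any analytic norm by such a form (Theorem \ref{t:typical}). They also hold in $\ell_q^d$ for every irrational $q>1$, and (R) holds there for all $q>1$ outside a finite set of integers depending only on $d$ (Theorem \ref{t:lq}). We do not settle the case of an arbitrary analytic norm in dimension $d\geq3$.

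The proofs use no recursive construction of graphs. For analytic norms we bound the dimension of a family of pairs of equivalent frameworks, and so reduce the problem to a statement about the edges at a single vertex. Extracting global information from a vertex of low degree is an idea from the Euclidean theory \cite{JJS,Tan}. Perturbing the norm to exclude coincidences is in the spirit of work on unit distances in typical norms \cite{ABS,Mat}.

The paper is arranged as follows. Section \ref{sec:background} fixes notation, and Section \ref{sec:rigid} reduces global rigidity to a local question. Section \ref{sec:stars} introduces the single-vertex condition and verifies it for planes. Sections \ref{sec:global} and \ref{sec:lq} contain the main theorems for analytic norms and for $\ell_q$-norms. The verification of the single-vertex condition in higher dimensions is postponed to Section \ref{sec:tech}, and Section \ref{sec:conc} discusses what remains open.

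\section{Background}\label{sec:background}

Throughout, $X$ is a real normed space of dimension $d\geq2$, and $G=(V,E)$ is a simple graph with $n\geq2$ vertices.

\subsection{Null sets and analytic functions}

We use the following standard facts without further comment. A non-zero analytic function on a connected analytic manifold has a closed null zero set. Hence an analytic map on such a manifold attains its maximal rank on an open conull set. A $C^1$ map $\R^a\to\R^b$ takes null sets to null sets if $a=b$, and has null image if $a<b$. If a map is a smooth submersion on an open conull set, then preimages of null sets are null \cite[Lemma 3.4]{DN}. We also need Sard's theorem and the following consequence of it.

\begin{thm}\cite[Chapter 2, \S3]{GP}\label{t:transv}
Let $O\subset\R^c$ be open and let $\Theta:O\times\R^a\to\R^b$ be a smooth submersion. For almost every $P\in\R^a$, zero is a regular value of $\Theta(\cdot,P)$, so the zero set of this map is empty or a manifold of dimension $c-b$.
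\end{thm}

\subsection{Spanning trees}

For a partition $\B$ of $V$, let $G/\B$ be the loopless multigraph obtained by identifying each part to a vertex, and let $e(\B)$ be its number of edges.

\begin{thm}\cite{NW,Tutte}\label{t:tnw}
A graph is $d$-tree-connected if and only if $e(\B)\geq d(|\B|-1)$ for every partition $\B$ of its vertices.
\end{thm}

If $G$ is $d$-tree-connected then so is $G/\B$. If $G$ is redundantly $d$-tree-connected then the inequality is strict whenever $|\B|\geq2$. A \emph{tree base} of $G$ is a union of $d$ edge-disjoint spanning trees of $G$.

A loopless multigraph is \emph{$(2d-1)$-degenerate} if its vertices can be ordered so that each has at most $2d-1$ edges to earlier vertices. A union of $d$ forests and at most one further edge is $(2d-1)$-degenerate, since a subgraph on $t$ vertices has at most $d(t-1)+1<dt$ edges.

\subsection{Rigidity theoretic background}

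Let $\Gamma$ be the group of linear isometries of $X$. We call $X$ \emph{admissible} if either $X$ is analytic and $\Gamma$ is finite, or $X=\ell_q^d$ with $1<q<\infty$ and $q\neq2$. In the second case $\Gamma$ consists of the signed permutation matrices. Every non-Euclidean normed plane has finite $\Gamma$ \cite[p.~83]{thompson}.

An analytic normed space is strictly convex \cite[Lemma 3.1]{DN}. So if $\varphi_x$ denotes the derivative of $\frac12\|\cdot\|^2$ at $x$, then $x\mapsto\varphi_x$ is injective, and $\varphi_x,\varphi_y$ are linearly dependent exactly when $x,y$ are. Note that $\varphi_{gx}\circ g=\varphi_x$ for $g\in\Gamma$.

Orient the edges of $G$ arbitrarily, and for $e=uv$ write $p_e=p_u-p_v$. The \emph{rigidity map} is
\[
f_G:X^V\to\R^E,\qquad p\mapsto\left(\|p_e\|^\kappa/\kappa\right)_{e\in E},
\]
where $\kappa=q$ when we are treating $\ell_q^d$ and $\kappa=2$ otherwise. For admissible $X$ this map is $C^1$, and it is analytic on an open conull set. Two placements are \emph{equivalent} if they have the same image.

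To remove translations, fix $v_0\in V$ and put
\[
Y=\{p\in X^V:p_{v_0}=0\},\qquad N=\dim Y=d(n-1).
\]
Since isometries are affine, $p\in Y$ is globally rigid if and only if every equivalent $p'\in Y$ equals $g\circ p$ for some $g\in\Gamma$. In an admissible space, a framework with non-zero edge lengths is \emph{infinitesimally rigid} when $\rank df_G(p)=N$.

If $e(\B)<d(|\B|-1)$ for some partition $\B$, then the vectors in $\ker df_G(p)$ that are constant on each part form a space of dimension greater than $d$. By Theorem \ref{t:tnw},
\begin{equation}\label{e:maxwell}
\text{if $G$ is not $d$-tree-connected then $\rank df_G(p)<N$ for all $p$.}
\end{equation}
This is the second half of (R). Finally, we recall a one-dimensional fact. For $w\in\R^E$, the \emph{Laplacian} $L(w)$ is the bilinear form $(s,t)\mapsto\sum_e w_es_et_e$ on $\R^V$. Let $\Cyc\subset\R^E$ be the space of circulations, that is, of vectors $c$ with $\sum_e c_et_e=0$ for all $t\in\R^V$.

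\begin{thm}\label{t:line}
If $G$ is 2-connected then there are an injective $t\in\R^V$ and $c\in\Cyc$ such that $L((c_e/t_e)_{e})$ has rank $n-2$.
\end{thm}

This is the case of the line in the theorem of Gortler, Healy and Thurston \cite{GHT} that a generic globally rigid framework has a stress matrix of maximal rank, combined with the well-known fact that 2-connected graphs are generically globally rigid on the line.

\section{Rigidity in admissible normed spaces}\label{sec:rigid}

In this section $X$ is admissible, and we assume that every tree base of $G$ satisfies (R).

\subsection{Necessary conditions}

The next result follows Hendrickson's method \cite{hendrickson}. For analytic norms it is essentially contained in \cite{DHN}. We give a proof that also covers $\ell_q^d$.

\begin{prop}\label{p:nec}
If $G$ is not 2-connected, or is not redundantly $d$-tree-connected, then almost no framework $(G,p)$ is globally rigid.
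\end{prop}

\begin{proof}
Suppose that $G$ is not $d$-tree-connected. Near almost every $p\in Y$ the map $f_G$ is analytic of constant rank, and this rank is less than $N$ by \eqref{e:maxwell}. So $p$ is equivalent to infinitely many placements in $Y$, whereas $\Gamma$ is finite. We may now assume that $G$ is $d$-tree-connected, and in particular that $n\geq3$.

Suppose that $G$ has a cut vertex, which we take to be $v_0$. Negating the points on one side of the cut gives an equivalent placement. If this is $g\circ p$, then some point $p_u$ with $u\neq v_0$ lies in $\ker(g-I)$ and another lies in $\ker(g+I)$. One of these subspaces is proper, so $p$ lies in a null set.

Finally suppose that $G-e$ is not $d$-tree-connected. Choose a tree base $H$, which must contain $e$, and put $h=f_{H-e}|_Y:Y\to\R^{N-1}$. Partition $Y$ according to which edge vectors (for $\ell_q^d$, which coordinates of edge vectors) vanish. Each piece is an open subset of a linear subspace, and $h$ is analytic on it. A critical point of $h$ is critical for the restriction of $h$ to its piece, so the critical values of $h$ form a null set by Sard's theorem. The placements fixed by a non-identity element of $\Gamma$ lie in finitely many subspaces of dimension at most $(d-1)(n-1)<N-1$, so their image under $h$ is also null.

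By (R), $h$ is a submersion almost everywhere. Hence, for almost every $p$, the set $K=h^{-1}(h(p))$ is a one-dimensional $C^1$ manifold on which $\Gamma$ acts freely, and $\rank df_H(p)=N$. As $H-e$ is connected, $K$ is compact, so $K/\Gamma$ is a union of circles. Along $K$ we have $\rank df_{G-e}\leq N-1=\rank dh$ by \eqref{e:maxwell}, so $f_{G-e}$ is constant on each circle. The length of $e$ has non-zero derivative along $K$ at $p$. It therefore takes the same value at a second point of the circle through $p$, and $(G,p)$ is not globally rigid.
\end{proof}

\subsection{Local equivalences}

\begin{defn}
A \emph{local equivalence} of $G$ is an analytic diffeomorphism $\Phi:U\to U'$ between connected open subsets of $Y$, on which $f_G$ is analytic of rank $N$, such that $f_G\circ\Phi=f_G$. It is \emph{trivial} if there is $g\in\Gamma$ with $\Phi(p)=g\circ p$ for all $p\in U$. An edge $e$ is \emph{tied} by $\Phi$ if there is $g_e\in\Gamma$ with $\Phi(p)_e=g_ep_e$ for all $p\in U$.
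\end{defn}

The following lemma plays the role of \cite[Proposition 3.3]{C2005}.

\begin{lem}\label{l:local}
If $G$ is $d$-tree-connected and all its local equivalences are trivial, then almost every framework $(G,p)$ is globally rigid.
\end{lem}

\begin{proof}
Let $H$ be a tree base. Choose an open conull set $Y^\circ\subset Y$ on which $f_G$ is analytic and $f_H:Y\to\R^N$ has invertible derivative. The set $f_H(Y\setminus Y^\circ)$ is null, and so is its preimage. Hence for almost every $p$, all equivalent placements in $Y$ lie in $Y^\circ$.

By the inverse function theorem, the set of pairs $(p,p')\in Y^\circ\times Y^\circ$ with $f_H(p)=f_H(p')$ is covered by the graphs of countably many analytic diffeomorphisms $\Phi:U\to U'$ between connected open subsets of $Y^\circ$. For each of these, either $\Phi$ is a local equivalence of $G$, or $f_G(\Phi(p))=f_G(p)$ only on a null set. So for almost every $p$, each equivalent placement in $Y$ is the image of $p$ under a local equivalence.
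\end{proof}

\begin{lem}\label{l:labels}
Let $G$ be 2-connected and let $\Phi$ be a local equivalence. Suppose that all edges are tied, or that $X$ is analytic and the tied edges contain a spanning tree. Then $\Phi$ is trivial.
\end{lem}

\begin{proof}
Let $T$ be a spanning tree of tied edges. Then $\Phi$ is the restriction of the invertible linear map $A:Y\to Y$ with $(Ap)_e=g_ep_e$ for $e\in T$. We claim that $f_G\circ A=f_G$ on all of $Y$. If all edges are tied, this holds because the linear identities $(Ap)_e=g_ep_e$ extend from $U$ to $Y$. If $X$ is analytic, both maps are analytic outside finitely many subspaces of codimension $d\geq2$. The complement of these subspaces is connected and dense, and the claim follows.

Suppose that the labels $g_e$, $e\in T$, are not all equal. Then two edges of $T$ at some vertex $v$ have different labels. Give each component of $T-v$ the label of the edge of $T$ joining it to $v$. As $G-v$ is connected, some edge $e$ joins components with labels $g\neq g'$. Place $v$ at $x$ and all other vertices at $0$, and translate to obtain $p\in Y$. Then $p_e=0$ and $(Ap)_e=\pm(gx-g'x)$. By the claim $gx=g'x$ for all $x$, a contradiction.
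\end{proof}

\section{Stars in analytic normed spaces}\label{sec:stars}

\subsection{The star property}

A \emph{star} of degree $\Delta$ is a tuple $z=(z_1,\ldots,z_\Delta)$ of non-zero vectors in $X$, thought of as the edge vectors at a vertex. It is \emph{general} if the $z_i$ are pairwise linearly independent, have distinct norms, and no three of them are colinear as points. For two stars of degree $\Delta$ put
\[
S(z,z')=\{(x,x')\in X^2:\|z_i+x\|=\|z'_i+x'\|\text{ for }1\leq i\leq\Delta\}.
\]
This set describes the ways to move the two centres while keeping corresponding edges equal in length. Its expected dimension is $2d-\Delta$.

\begin{defn}
An analytic normed space $X$ has the \emph{star property} if $\Gamma$ is finite and the following holds. Whenever $z,z'$ are general stars of degree $\Delta\leq2d-1$, and $S(z,z')$ contains an analytic submanifold of dimension greater than $2d-\Delta$ passing through $(0,0)$, there are an index $i$ and $g\in\Gamma$ with $z'_i=gz_i$.
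\end{defn}

\subsection{Stars in analytic normed planes}

\begin{thm}\label{t:starplane}
Every non-Euclidean analytic normed plane has the star property.
\end{thm}

\begin{proof}
If $\Delta\leq2$ then the functionals $\varphi_{z_i}$ are linearly independent, so $S(z,z')$ has dimension $4-\Delta$ near $(0,0)$ and there is nothing to prove. Let $\Delta=3$, put $a_i=-z_i$, and define
\[
X^\circ=X\setminus\{a_1,a_2,a_3\},\qquad D(x)=\left(\tfrac12\|x-a_i\|^2\right)_{i=1}^3.
\]
Define $a_i'$, $X'^\circ$ and $D'$ in the same way from $z'$. As the $a_i$ are not colinear, $D$ is an analytic immersion of $X^\circ$ into $\R^3$, and likewise for $D'$.

Let $C$ be the set of $(x,x')\in X^\circ\times X'^\circ$ such that $D(x)=D'(x')$ and $D,D'$ embed some neighbourhoods of $x,x'$ onto the same surface. If $S(z,z')$ contains a submanifold of dimension at least 2 through $(0,0)$, then both projections of it to $X$ are immersions, so $(0,0)\in C$.

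We show that the projection $C\to X^\circ$ is a surjective covering map. It is a local homeomorphism by the definition of $C$. Let $(x,x')\in X^\circ\times X'^\circ$ be a limit of points of $C$. Choose a neighbourhood $U'$ of $x'$ that $D'$ embeds onto the zero set of an analytic function $h$ on an open set $O\subset\R^3$. Choose a connected neighbourhood $U$ of $x$ with $D(U)\subset O$. Then $h\circ D$ vanishes on a non-empty open subset of $U$, and hence on $U$. So $(x,x')\in C$, and $C$ is closed in $X^\circ\times X'^\circ$. If $x$ stays in a compact subset of $X^\circ$, then the equations $\|x'-a_i'\|=\|x-a_i\|$ confine $x'$ to a compact subset of $X'^\circ$. Thus the projection is proper. Since $X^\circ$ is connected and $C\neq\emptyset$, it is a surjective covering map.

Now let $x\to a_1$ with $(x,x')\in C$. Then $x'\to a_1'$. The maps $\Lambda=(D_2,D_3)$ and $\Lambda'=(D_2',D_3')$ are analytic local diffeomorphisms at $a_1$ and $a_1'$ respectively, and $\Lambda(x)=\Lambda'(x')$. Hence, for $x$ close to $a_1$, we must have $x'=\psi(x)$, where $\psi=\Lambda'^{-1}\circ\Lambda$ is analytic at $a_1$ and $\psi(a_1)=a_1'$. In particular the covering has one sheet.

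Since $\|\psi(x)-a_1'\|=\|x-a_1\|$ near $a_1$, the derivative $g=d\psi(a_1)$ is a linear isometry. Differentiating $\Lambda'\circ\psi=\Lambda$ at $a_1$ gives
\[
\varphi_{a_1'-a_i'}\circ g=\varphi_{a_1-a_i}=\varphi_{g(a_1-a_i)}\circ g\qquad(i=2,3).
\]
So $a_1'-a_i'=g(a_1-a_i)$, and the isometry $\gamma(x)=a_1'+g(x-a_1)$ sends each $a_i$ to $a_i'$. The graph of $\gamma$ over $X^\circ$ lies in $C$, and therefore equals $C$. As $(0,0)\in C$ we get $\gamma=g$, so $z_i'=gz_i$ for all $i$.
\end{proof}

\subsection{Stars in higher dimensions}

Let $\Forms_k$ be the space of real homogeneous polynomials of degree $k$ on $\R^d$.

\begin{thm}\label{t:startypical}
Let $k\geq16d^3$ be even, and let $F_0$ be either zero or the $k$-th power of an analytic norm on $\R^d$. For almost every $P\in\Forms_k$, if $(F_0+P)^{1/k}$ is a norm then it has the star property.
\end{thm}

The proof is given in Section \ref{sec:tech}.

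\section{Global rigidity in analytic normed spaces}\label{sec:global}

\subsection{Families of equivalent frameworks}

Let $Z$ be a connected analytic submanifold of $X^V\times X^V$. We call $Z$ an \emph{equivalence family} if $f_G(p)=f_G(p')$ for all $(p,p')\in Z$ and both projections $Z\to X^V$ are submersions. An edge $e$ is \emph{tied} on $Z$ if there is $g\in\Gamma$ with $p'_e=gp_e$ throughout $Z$. Let $\B(Z)$ be the partition of $V$ into the connected components of the graph of tied edges. The next inequality says that, after contracting the tied edges, any sufficiently sparse set of edges imposes independent conditions.

\begin{prop}\label{p:count}
Let $X$ have the star property, let $Z$ be an equivalence family and put $\B=\B(Z)$. If $E'$ is the edge set of a $(2d-1)$-degenerate subgraph of $G/\B$, then
\[
\dim Z\leq dn+d|\B|-|E'|.
\]
\end{prop}

\begin{proof}
Order the parts $B_1,\ldots,B_t$ so that $B_j$ is joined to earlier parts by $\Delta_j\leq2d-1$ edges of $E'$. Choose a root $r_j\in B_j$ for each $j$. Let $\pi_0$ be the map on $Z$ that records $p_v-p_{r_j}$ for all $j$ and all $v\in B_j\setminus\{r_j\}$. It has rank at most $d(n-t)$. Each part is connected by tied edges, so the vectors $p'_v-p'_{r_j}$, $v\in B_j$, are linear functions of $\pi_0$. Put
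\[
\pi_j=(\pi_{j-1},\,p_{r_j},\,p'_{r_j})\qquad(1\leq j\leq t).
\]
Then $(p,p')$ is a linear function of $\pi_t$, so $\pi_t$ has rank $\dim Z$.

Direct the $\Delta_j$ edges at $B_j$ consistently, and let $z^j$ and $z'^j$ be the tuples of their edge vectors in $p$ and $p'$. These edges form a simple bipartite graph, so any three of them form a forest, and their vectors can be prescribed freely. Hence $z^j$ is a general star for all $p$ in an open dense subset of $X^V$. Since both projections are submersions, $z^j$ and $z'^j$ are general on an open dense subset of $Z$. No edge of $E'$ is tied and $\Gamma$ is finite, so on an open dense subset of $Z$ we have $p'_e\neq gp_e$ for all $e\in E'$ and $g\in\Gamma$. Fix a point $\zeta$ in all these sets near which every $\pi_j$ has constant rank.

Consider the fibre of $\pi_{j-1}$ through $\zeta$. Along it, the parts $B_1,\ldots,B_{j-1}$ are stationary in both placements, while $B_j$ is translated by some vector $x$ in $p$ and some vector $x'$ in $p'$. The map $(x,x')$ has constant rank $\rho_j=\rank\pi_j-\rank\pi_{j-1}$ on this fibre near $\zeta$. Its local image is therefore an analytic submanifold of dimension $\rho_j$ through $(0,0)$, and this submanifold lies in $S(z^j(\zeta),z'^j(\zeta))$. The star property gives $\rho_j\leq2d-\Delta_j$ (which is trivial when $\Delta_j=0$). Summing over $j$,
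\[
\dim Z\leq d(n-t)+2dt-|E'|.\qedhere
\]
\end{proof}

\subsection{Characterising globally rigid graphs}

\begin{thm}\label{t:main}
If $X$ has the star property then every graph satisfies \textup{(R)} and \textup{(G)} in $X$.
\end{thm}

\begin{proof}
Let $G$ be $d$-tree-connected. The placements with non-zero edge lengths form a connected open conull set on which $f_G$ is analytic, so $f_G$ has its maximal rank $r$ almost everywhere. By the constant rank theorem there is an open set $U\subset X^V$ such that
\[
Z=\{(p,p')\in U\times U:f_G(p)=f_G(p')\}
\]
is an equivalence family of dimension $2dn-r$. Put $\B=\B(Z)$ and let $E'$ be the union of $d$ edge-disjoint spanning trees of $G/\B$. Proposition \ref{p:count} gives $2dn-r\leq dn+d$, that is, $r\geq N$. Together with \eqref{e:maxwell}, this proves (R) for all graphs. The second half of (G) now follows from Proposition \ref{p:nec}.

Let $G$ be 2-connected and redundantly $d$-tree-connected, and let $\Phi$ be a local equivalence. The pairs $(p,\Phi(p))$, with each of the two placements translated arbitrarily, form an equivalence family $Z$ of dimension $N+2d=dn+d$. Suppose that $\B=\B(Z)$ has at least two parts. Then $e(\B)>d(|\B|-1)$, so we can take $E'$ to consist of $d$ edge-disjoint spanning trees of $G/\B$ and one further edge. Proposition \ref{p:count} gives $dn+d\leq dn+d-1$, which is absurd. Hence the edges tied by $\Phi$ contain a spanning tree. Lemma \ref{l:labels} shows that $\Phi$ is trivial, and Lemma \ref{l:local} completes the proof.
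\end{proof}

Combining this with Theorems \ref{t:starplane} and \ref{t:startypical} gives our two main results on analytic norms.

\begin{thm}\label{t:plane}
Let $X$ be a non-Euclidean analytic normed plane. If $G$ is 2-connected and redundantly 2-tree-connected then almost every framework $(G,p)$ in $X$ is globally rigid. Otherwise almost none is.
\end{thm}

\begin{thm}\label{t:typical}
Let $d\geq2$, let $k\geq16d^3$ be even, and let $F_0$ be either zero or the $k$-th power of an analytic norm on $\R^d$. For almost every $P\in\Forms_k$, if $(F_0+P)^{1/k}$ is a norm then every graph satisfies \textup{(R)} and \textup{(G)} for this norm.
\end{thm}

\begin{rem}
A globally and infinitesimally rigid framework in a smooth normed space with finite $\Gamma$ keeps both properties under small perturbations \cite[Theorem 3.10]{DN}. So whenever \textup{(G)} gives a conull set of globally rigid placements, this set contains an open conull set. In particular we obtain a new proof of the main theorem of \cite{DHN}. In the plane, statement \textup{(R)} is due to Dewar \cite{dew2}.
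\end{rem}

\begin{rem}
The function $(F_0+P)^{1/k}$ is a norm for all $P$ close enough to a given positive multiple of $(x_1^2+\cdots+x_d^2)^{k/2}$, since such $P$ are positive and convex. Thus every analytic norm is a limit of norms covered by Theorem \ref{t:typical}. As analytic norms are dense \cite[Theorem 2.5.2]{thompson}, the same is true of every norm.
\end{rem}

\section{Global rigidity in \texorpdfstring{$\ell_q^d$}{lq-spaces}}\label{sec:lq}

The $\ell_q$-norms need a different argument, which exploits the fact that their $q$-th powers are sums over the coordinates.

\begin{thm}\label{t:lq}
Let $d\geq2$ and $1<q<\infty$.
\begin{enumerate}[(i)]
\item There is a finite set $Q_d$ of integers such that, if $q\notin Q_d$, then every graph satisfies \textup{(R)} in $\ell_q^d$.
\item For each graph $G$ there is a finite set of rationals such that, if $q$ lies outside this set, then $G$ satisfies \textup{(G)} in $\ell_q^d$.
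\end{enumerate}
In particular, if $q$ is irrational then every graph satisfies both statements.
\end{thm}

We include $2$ in all the exceptional sets. Write $p^k\in\R^V$ for the $k$-th coordinate of $p$. A \emph{chamber} is a connected component of the set where every $p^k_e$ is non-zero. For $y\in\R^{E\times d}$ and $u\in X^V$ define
\[
R(y)u=\Big(\sum_{k=1}^d y_{ek}u^k_e\Big)_{e\in E},\qquad y_{ek}(p)=\sgn(p_e^k)\,|p_e^k|^{q-1}.
\]
Then $df_G(p)=R(y(p))$. If $G$ has edge-disjoint spanning trees $T_1,\ldots,T_d$, then taking $y_{ek}=1$ for $e\in T_k$, and $y_{ek}=0$ otherwise, gives $\rank R(y)=N$.

\subsection{Independence of the entries}

\begin{lem}\label{l:mono}
Let $\Psi(p,y)$ be a non-zero real polynomial. For all $q$ outside a finite set of rationals, $\Psi(p,y(p))\neq0$ for almost every $p$. If $\Psi$ has degree at most one in each $y_{ek}$, then the exceptional values are integers.
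\end{lem}

\begin{proof}
There are finitely many chambers, and $\Psi(p,y(p))$ is analytic on each. Suppose that it vanishes identically on one of them. Continue this identity analytically in the complement of the complex hyperplanes $p^k_e=0$. These hyperplanes are distinct because $G$ is simple. So for each $(e,k)$ there is a loop that multiplies $y_{ek}(p)$ by $\theta=\exp(2\pi iq)$ and fixes the other entries. Hence, for $p$ in the chamber, $\Psi(p,\cdot)$ vanishes at $(\theta^{j_{ek}}y_{ek}(p))_{e,k}$ for all integers $j_{ek}$. If the order of $\theta$ exceeds the degree of $\Psi$ in each $y_{ek}$, this forces $\Psi=0$. Thus $q$ is rational, and it is an integer if all these degrees are at most one.

It remains to prove finiteness. Fix a chamber. By the above, it contains a point $p$ at which $\Psi(p,y(p))\neq0$ for some irrational $q$. For this $p$, the value $\Psi(p,y(p))$ is a non-zero finite sum $\sum_jc_j\exp(\lambda_jq)$ with real $c_j,\lambda_j$. Such a function of $q$ has finitely many real zeros.
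\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lq}(i)]
For $1\leq\Delta\leq2d-1$ put $M=d^\Delta$, and consider the complete bipartite graph $K_{\Delta,M}$ with edges $ij$. Form the $M\times M$ determinant
\[
D_\Delta(y)=\det\Big(\prod_{i=1}^\Delta y_{ij,\,\alpha(i)}\Big)_{j,\alpha},
\]
whose rows are indexed by $1\leq j\leq M$ and whose columns are indexed by the maps $\alpha:\{1,\ldots,\Delta\}\to\{1,\ldots,d\}$. A suitable $0$--$1$ choice of $y$ gives the identity matrix, so $D_\Delta\neq0$. It has degree at most one in each variable. Let $Q_d$ consist of $2$ and the integers excluded by Lemma \ref{l:mono} for $D_1,\ldots,D_{2d-1}$, and let $q\notin Q_d$.

We claim that if $H$ is $(2d-1)$-degenerate and $\Psi$ is a non-zero multilinear form in the vectors $y_e\in\R^d$, $e\in E(H)$, then $\Psi(y(p))\neq0$ for almost every $p$. This is clear if $H$ has no edges, and we use induction on the number of vertices. Ignoring isolated vertices, choose a vertex $v$ with incident edges $e_1,\ldots,e_\Delta$, where $1\leq\Delta\leq2d-1$, and write
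\[
\Psi=\sum_\alpha\Psi_\alpha\prod_{i=1}^\Delta y_{e_i,\alpha(i)}.
\]
Here the $\Psi_\alpha$ are multilinear forms for $H-v$, not all zero. For almost every placement of $H-v$, two things hold. Some $\Psi_\alpha$ is non-zero, by induction. Also $D_\Delta$, evaluated at the neighbours of $v$ and at $M$ further points, is non-zero for almost all choices of those points. If $\Psi(y(p))$ vanished for $p_v$ in a set $A$ of positive measure, then this determinant would vanish on $A^M$. The claim follows.

Now apply the claim to a non-zero $N\times N$ minor of $R(y)$ whose rows form a tree base.
\end{proof}

\subsection{Stresses}

A \emph{stress} of $R(y)$ is a vector $\omega\in\R^E$ orthogonal to its image. Equivalently, $(\omega_ey_{ek})_e\in\Cyc$ for each $k$. For $p$ in a chamber put
\[
L_k(p,y,\omega)=L\big((\omega_ey_{ek}/p^k_e)_e\big).
\]
If $\omega$ is a stress then the kernel of this form contains $p^k$ and the constants. For $y=y(p)$ these are the coordinated stress matrices of \cite{ST}.

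\begin{lem}\label{l:stress}
Let $G$ be 2-connected and redundantly $d$-tree-connected. For all $q$ outside a finite set of rationals and almost every $p$, the map $df_G(p)$ has a stress $\omega$ with $\rank L_k(p,y(p),\omega)=n-2$ for all $k$.
\end{lem}

\begin{proof}
For almost every $y$, the matrix $R(y)$ has rank $N$ after the deletion of any row, so it has a stress $\omega$ with no zero entry. Multiplying row $e$ by $\omega_e$, we see that $\rank R(y)=N$ for some $y\in\Cyc^d$, and hence for almost every $y\in\Cyc^d$. The all-ones vector $\mathbf1$ is a stress for each $y\in\Cyc^d$. Take $t$ from Theorem \ref{t:line}, and let $p^\circ$ be the placement with every coordinate equal to $t$. Then almost every $y\in\Cyc^d$ also satisfies $\rank L_k(p^\circ,y,\mathbf1)=n-2$ for all $k$. Fix $y^\circ\in\Cyc^d$ with both properties.

Choose a non-zero $N\times N$ minor of $R(y^\circ)$. Wherever this minor is non-zero, $R(y)$ has a unique stress $\omega(y)$ equal to $1$ on the remaining rows. It is a rational function of $y$, and $\omega(y^\circ)=\mathbf1$. For each $k$ choose a minor of $L_k(p,y,\omega(y))$ of order $n-2$ that is non-zero at $(p^\circ,y^\circ)$. Apply Lemma \ref{l:mono} to the product of the first minor and the numerators of the others.
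\end{proof}

The passage from stresses to global rigidity below is a real analytic version of the contact locus argument of Chiantini and Ciliberto \cite{CC}. For even $q$, the sufficiency of the rank condition was proved in \cite{ST}.

\begin{proof}[Proof of Theorem \ref{t:lq}(ii)]
Let $q\notin Q_d$. By part (i) and Proposition \ref{p:nec}, we may assume that $G$ is 2-connected and redundantly $d$-tree-connected, and we take $q$ as in Lemma \ref{l:stress}. By Lemmas \ref{l:local} and \ref{l:labels} it suffices to show that a local equivalence $\Phi$ ties every edge. Since $\Phi$ is analytic, we may shrink its domain. We can therefore assume that $p$ and $p'=\Phi(p)$ lie in fixed chambers and that Lemma \ref{l:stress} applies at $p$. Put
\[
h_k=(|p^k_e|^q)_e,\qquad T_k=\{(y_{ek}(p)\,t_e)_e:t\in\R^V\},
\]
and define $h'_k,T'_k$ in the same way from $p'$. We have $0\neq h_k\in T_k$ and $\dim T_k=n-1$. As $f_G\circ\Phi=f_G$, the maps $df_G(p)$ and $df_G(p')$ have the same image, which is
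\[
T_1\oplus\cdots\oplus T_d=T_1'\oplus\cdots\oplus T_d'.
\]

Fix $k$. Let $p'(s)$ be obtained from $p'$ by multiplying the $k$-th coordinate by $s$, and put $p(s)=\Phi^{-1}(p'(s))$ for $s$ near $1$. The image of $df_G(p'(s))$ does not depend on $s$, so the stress $\omega$ of Lemma \ref{l:stress} is a stress of every $df_G(p(s))$. Let $u$ be the derivative of $p(s)$ at $s=1$. Differentiating the conditions $(\omega_ey_{el}(p(s)))_e\in\Cyc$ shows that $u^l$ lies in the kernel of $L_l(p,y(p),\omega)$. As $u_{v_0}=p_{v_0}=0$, it follows that $u^l=\lambda_{kl}p^l$ for scalars $\lambda_{kl}$, which depend analytically on $p$. Differentiating $f_G(p'(s))=f_G(p(s))$ now gives
\begin{equation}\label{e:span}
h'_k=\sum_{l=1}^d\lambda_{kl}h_l.
\end{equation}

Next differentiate \eqref{e:span} with respect to $p^l$. The derivative of the left side lies in $T_k'$. So if $\lambda_{kl}\neq0$ then
\[
T_l\subset T'_k+\spann(h_1,\ldots,h_d).
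\]
The space on the right has dimension at most $n+d-2$, since $h_k'$ lies in both summands. If two of the $\lambda_{kl}$ were non-zero for the same $k$, it would have dimension at least $2(n-1)+d-2$, which is impossible as $n\geq3$.

Thus each $h_k'$ is a multiple of a single $h_l$. The $h_k'$ are linearly independent and $\sum_kh_k'=\sum_lh_l$, so $(\lambda_{kl})$ is a permutation matrix. It is constant by continuity. Hence there is a permutation $\sigma$ with $|p'^k_e|=|p^{\sigma(k)}_e|$ for all $e$ and $k$. The signs are constant on chambers, so every edge is tied.
\end{proof}

\section{Proof of Theorem \ref{t:startypical}}\label{sec:tech}

The plan is to take many points on a submanifold of $S(z,z')$ whose dimension is too large. Unless the two stars share a vector up to sign, these points impose independent conditions on $P$, and a dimension count rules this out for almost every $P$.

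\subsection{Parallel edges}

In this subsection $X$ is any analytic normed space, and $z,z'$ are general stars of degree $\Delta$ with $z'_i\neq\pm z_i$ for all $i$. Let $S\subset S(z,z')$ be a connected analytic submanifold of dimension at least 2 through $(0,0)$. We shrink $S$ so that the stars $(z_i+x)_i$ and $(z_i'+x')_i$ are general for all $(x,x')\in S$.

\begin{lem}\label{l:cycle}
There is no non-empty set $I\subset\{1,\ldots,\Delta\}$ with a cyclic permutation $\sigma$ such that $z_i'+x'$ is parallel to $z_{\sigma(i)}+x$ for all $i\in I$ and $(x,x')\in S$.
\end{lem}

\begin{proof}
Suppose that there is. Since $\|z_i'\|=\|z_i\|$ and $z_i'\neq\pm z_i$, we have $|I|\geq2$. On $S$, and with constant signs,
\[
z_i'+x'=\mu_i(x)\,(z_{\sigma(i)}+x),\qquad\mu_i(x)=\pm\frac{\|z_i+x\|}{\|z_{\sigma(i)}+x\|}\qquad(i\in I).
\]
In particular $x'$ is an analytic function of $x$, so the projection $(x,x')\mapsto x$ is an immersion on $S$. The numbers $|\mu_i(0)|$ have product 1, and none equals 1 because $z$ is general. Choose $i,l\in I$ with $\mu_i(0)\neq\mu_l(0)$. On $S$ we have
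\begin{equation}\label{e:diff}
z_i'-z_l'=\mu_i(x)\,(z_{\sigma(i)}+x)-\mu_l(x)\,(z_{\sigma(l)}+x).
\end{equation}
Taking $x=0$ shows that $z_i'-z_l'$ and $z_{\sigma(i)}-z_{\sigma(l)}$ span a two-dimensional subspace $W$. The right side of \eqref{e:diff} equals
\[
(\mu_i-\mu_l)(z_{\sigma(l)}+x)+\mu_i\,(z_{\sigma(i)}-z_{\sigma(l)}),
\]
so near $(0,0)$ the point $x$ lies in the affine plane $\Pi=W-z_{\sigma(l)}$. As $\dim S\geq2$, equation \eqref{e:diff} holds on an open subset of $\Pi$. By analyticity it holds on all of $\Pi\setminus\{-z_1,\ldots,-z_\Delta\}$.

Let $x\to-z_{\sigma(l)}$ within $\Pi$. The first term on the right of \eqref{e:diff} converges. The second is $\pm\|z_l+x\|$ times the unit vector in the direction of $z_{\sigma(l)}+x$. Since $z_l\neq z_{\sigma(l)}$, its limit depends on the direction of approach. This is a contradiction.
\end{proof}

\begin{lem}\label{l:indep}
If $k\geq2m\Delta$, then there are $(x_1,x_1'),\ldots,(x_m,x_m')\in S$ such that the $m\Delta$ linear functionals
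\begin{equation}\label{e:func}
P\mapsto P(z_i+x_r)-P(z_i'+x_r')\qquad(1\leq i\leq\Delta,\ 1\leq r\leq m)
\end{equation}
on $\Forms_k$ are linearly independent.
\end{lem}

\begin{proof}
Suppose that some line $\spann(z_i+x)$ and some line $\spann(z_l'+x')$ are both constant on $S$. Then $x'$ moves along a line, and it determines $x$ locally through $\|z_i+x\|=\|z_i'+x'\|$. This contradicts $\dim S\geq2$. Exchanging $z$ and $z'$ if necessary, we may assume that none of the lines $\spann(z_i+x)$ is constant on $S$.

Put $\lambda_{ri}=\spann(z_i+x_r)$ and $\lambda'_{ri}=\spann(z_i'+x_r')$. Equality of two such lines is an analytic condition on the connected manifold $S^m$. Choose a point of $S^m$ at which two lines coincide only if they coincide identically. Then $\lambda_{ri}$ differs from every $\lambda_{sl}$ and $\lambda'_{sl}$ with $s\neq r$. It also differs from $\lambda_{rl}$ for $l\neq i$, as the stars are general.

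Form a directed multigraph on the set of these lines, with an arc from $\lambda_{ri}$ to $\lambda'_{ri}$ for each $(r,i)$. Distinct arcs have distinct tails, so any cycle or loop in the underlying multigraph is a directed cycle. All arcs of such a cycle have the same index $r$, which Lemma \ref{l:cycle} forbids. So the multigraph is a forest.

Choose a non-zero vector on each line. Evaluations at these vectors are linearly independent on $\Forms_k$: there are at most $k$ lines, so a product of $k$ linear forms can be chosen to vanish on all but any prescribed one. Each functional \eqref{e:func} is a combination, with non-zero coefficients, of the evaluations at the two ends of its arc. Removing leaves of the forest one at a time shows that these functionals are independent.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{t:startypical}]
For $1\leq\Delta\leq2d-1$ put $m=2d\Delta+1$, and note that $2m\Delta<16d^3\leq k$. Let $O_\Delta$ be the set of tuples $(z,z',(x_r,x_r')_{r=1}^m)$ for which all the vectors $z_i+x_r$ and $z_i'+x_r'$ are non-zero and the functionals \eqref{e:func} are independent. It is an open subset of a space of dimension $2d\Delta+2dm$. Writing $F=F_0+P$, define
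\[
\Theta_\Delta:O_\Delta\times\Forms_k\to\R^{m\Delta},\qquad\Theta_\Delta=\big(F(z_i+x_r)-F(z_i'+x_r')\big)_{i,r}.
\]
The derivative of $\Theta_\Delta$ with respect to $P$ is surjective. By Theorem \ref{t:transv}, for almost every $P$ and every $\Delta$, the zero set of $\Theta_\Delta(\cdot,P)$ is empty or a manifold of dimension $2d\Delta+m(2d-\Delta)$. Fix such a $P$ for which $F^{1/k}$ is a norm. This norm is analytic.

Let $z,z'$ be general stars of degree $\Delta\leq2d-1$, and let $S\subset S(z,z')$ be an analytic submanifold through $(0,0)$ with $\dim S\geq2d-\Delta+1\geq2$. We claim that $z_i'=\pm z_i$ for some $i$. If not, then by Lemma \ref{l:indep} a non-empty open subset of $\{(z,z')\}\times S^m$ lies in $O_\Delta$, and hence in the zero set of $\Theta_\Delta(\cdot,P)$. So
\[
m(2d-\Delta+1)\leq2d\Delta+m(2d-\Delta),
\]
contrary to the choice of $m$.

It remains to show that $\Gamma$ is finite. Suppose that $g\in\Gamma\setminus\{I,-I\}$. Choose a general star $z$ of degree $d+1\leq2d-1$ with $gz_i\neq\pm z_i$ for all $i$. Then $S(z,gz)$ contains the graph of $g$, which has dimension $d>2d-(d+1)$. This contradicts the claim, so $\Gamma=\{I,-I\}$.
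\end{proof}

\begin{rem}
When $F_0=0$, the set of $P$ for which zero is a critical value of some $\Theta_\Delta(\cdot,P)$ is semialgebraic as well as null. So in this case the exceptional forms in Theorem \ref{t:typical} lie in an algebraic hypersurface of $\Forms_k$.
\end{rem}

\section{Concluding remarks}\label{sec:conc}

\noindent\textbf{1. Arbitrary analytic norms.} We conjecture that (R) and (G) hold in every analytic normed space with finitely many linear isometries. This is proved above for $d=2$, but for $d\geq3$ we have only obtained it for typical norms. The star property cannot be the whole answer, since it fails in $\ell_4^d$ for $d\geq4$. Indeed, let $z,z'$ be general stars of degree $2d-1$ with $\|z_i\|=\|z_i'\|$ that differ only in the first two coordinates. They can be chosen with $z_i'\notin\Gamma z_i$ for all $i$, yet $S(z,z')$ contains a subspace of dimension $d-2$.\\

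\noindent\textbf{2. Rational exponents.} The exceptional set in Theorem \ref{t:lq}(ii) depends on the graph. So for a fixed rational $q$ and $d\geq3$ we do not obtain (G) for all graphs. We expect that $q=2$ is the only true exception in either part of that theorem.\\

\noindent\textbf{3. Complete graphs and lateration graphs.} It was conjectured in \cite{DN} that complete graphs and $(d+1)$-lateration graphs on at least $2d+1$ vertices are globally rigid in every $d$-dimensional analytic normed space. The graph $K_{2d}$ decomposes into $d$ Hamilton paths, so $K_n$ is redundantly $d$-tree-connected for $n\geq2d+1$. Hence the first conjecture holds, for almost all placements, in the spaces of Theorem \ref{t:typical}. The second fails in these spaces when $d\geq3$. A $(d+1)$-lateration graph is built from $K_{d+1}$ by adding vertices of degree $d+1$. On $2d+1$ vertices it has $\frac32d(d+1)\leq2d^2$ edges, whereas redundant $d$-tree-connectivity requires $2d^2+1$.

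\end{document}
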